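\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathrm H}
\newcommand{\MI}{\mathrm I}
\newcommand{\Mean}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\probb}{\mathbb P}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator*{\avg}{avg}

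\title[An expansion for normal sign matrices]{A complete asymptotic expansion for normal sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B52; Secondary 05A16, 15A27, 60B20, 94A17}
\keywords{random sign matrix, normal matrix, asymptotic enumeration, entropy, anti-concentration}

\begin{document}

\begin{abstract}
Let $M_n$ be a uniformly random $n\times n$ sign matrix, and let $N=\binom n2$. Young showed that $M_n$ is normal with probability $2^{-N+O(n)}$. We prove that this probability equals
\[
 2^{-N}\Bigl(1+2\cdot2^{-n}+\bigl(16\tbinom n3+36\tbinom n4\bigr)4^{-n}+\Theta\bigl(n^6(3/16)^n\bigr)\Bigr),
\]
and that the expansion continues to every exponential order. Such an expansion holds for every nonconstant, finitely supported real entry distribution. It follows from a tail bound, sharp for signs, on the number of rows in which a normal matrix fails to be symmetric or to be a scalar plus a skew-symmetric matrix. The proof combines an entropy inequality for orthogonal random vectors with a count of low-rank perturbations.
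\end{abstract}
\maketitle

\section{Introduction}

For a real square matrix $M$, put
\[
 \Delta(M)=MM^T-M^TM,
\]
so that $M$ is normal exactly when $\Delta(M)=0$. Let $p_n$ be the proportion of normal matrices in $\{\pm1\}^{n\times n}$, and write $N=\binom n2$. The symmetric matrices contribute $2^{-N}$ to $p_n$. Deneanu and Vu \cite{DV} proved $p_n\le2^{-(0.302+o(1))n^2}$ and conjectured that the correct constant is $1/2$. Ferber, Jain and Zhao \cite{FJZ} improved their constant slightly, and Young \cite{Young} settled the conjecture by showing that
\[
 p_n=2^{-N+O(n)}.
\]
This determines $p_n$ up to a factor $2^{O(n)}$. We remove that factor and identify the lower-order terms.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
 p_n=2^{-N}\left(1+2\cdot2^{-n}+\left(16\binom n3+36\binom n4\right)4^{-n}+\Theta\bigl(n^6(3/16)^n\bigr)\right).
\]
\end{theorem}

The second term counts the matrices with $M+M^T=\pm2I$. Thus almost every normal sign matrix is symmetric, and almost every one of the others is $\pm I$ plus a skew-symmetric matrix.

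The expansion can be continued indefinitely, and it is not special to signs. Let $\xi$ be a nonconstant real random variable with finite support, let $M_n$ be an $n\times n$ matrix of independent copies of $\xi$, and put
\[
 q=\sum_a\probb(\xi=a)^2 .
\]
Then $M_n$ is symmetric with probability $q^N$.

\begin{theorem}\label{thm:expansion}
For every $\eps\in(0,1)$ there are finitely many numbers $\theta_j\in[\eps,1)$ and polynomials $P_j$ such that
\[
 \probb(\Delta(M_n)=0)=q^N\Bigl(1+\sum_jP_j(n)\,\theta_j^{\,n}+O_{\xi,\eps}(\eps^n)\Bigr).
\]
They are given by a finite sum over normal matrices of bounded order, namely \eqref{eq:core-sum} below.
\end{theorem}

Both theorems come from a structural statement. Let $s(X)$ denote the number of nonzero rows of a matrix $X$, and define the \emph{defect} of $M$ by
\[
 \dft(M)=\min\Bigl\{s(M-M^T),\ \min_{\lambda\in\R}s(M+M^T-2\lambda I)\Bigr\}.
\]
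As in \cite{DV}, we allow $\Delta(M_n)$ to take any prescribed value.

\begin{theorem}\label{thm:defect}
There is a constant $K=K(\xi)$ such that, for all integers $1\le L\le n$ and every real $n\times n$ matrix $C$,
\[
 \probb\bigl(\Delta(M_n)=C,\ \dft(M_n)\ge L\bigr)\le q^N\left(\frac K{\sqrt L}\right)^n .
\]
\end{theorem}

For normal sign matrices this bound is optimal, apart from the value of $K$, throughout the range $1\le L<n$; see Remark~\ref{rem:sharp}. Section~\ref{sec:further} gives the first terms for $0$-$1$ matrices. It also shows that, for signs, the most likely nonzero value of $\Delta(M_n)$ has probability $\Theta(n^22^{-N-2n})$.

\subsection{Context}
It is a recurring expectation for discrete random matrices that a rare algebraic event is caused by a few rows. For singularity of sign matrices, Tikhomirov \cite{Tikhomirov} found the exponential rate, and a recent preprint of Hu, Song and Wu \cite{HSW} obtains the leading term. Arratia and DeSalvo \cite{AD} studied a conjectural expansion in decreasing exponentials, indexed by short null vectors. Theorem~\ref{thm:expansion} is an expansion of that kind for normality.

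Young's proof reduces normality to a count of commuting symmetric pairs over $\mathbb F_2$. We keep his decomposition into symmetric and skew-symmetric parts, but work over $\R$ and do not use his bound. The closest precursor of our entropy inequality is the work of Rao and Yehudayoff \cite{RY} on inner products of independent vectors. The idea of exposing the two vectors in opposite orders comes from there. We combine it with the pinning argument of Montanari \cite{Montanari} and Raghavendra--Tan \cite{RT}. The low-rank analysis uses Fourier comparison with a lazy walk, in the manner of Hal\'asz \cite{Halasz} and Kahn--Koml\'os--Szemer\'edi \cite{KKS}, and a version of the Hal\'asz-type inequality of \cite{FJZ}.

\subsection{Proof overview}
Let $A$ and $B$ be the symmetric and skew-symmetric parts of $M$. Once one of them is fixed, the equation $\Delta(M)=C$ is linear in the other. Section~\ref{sec:comparison} bounds its probability by $q^N$ times the probability that the fixed part commutes with a lazy random matrix.

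Section~\ref{sec:low-rank} sums this bound over all choices in which $B$, or some $A-\lambda I$, has rank at most $\delta n$. If the rows of this matrix contain many disjoint independent sets, the commutation probability is small enough for a union bound. The remaining choices are few.

When all these ranks exceed $\delta n$, the commutation probability is $e^{-\Omega(n^2)}$, with a constant too small for a direct union bound. We therefore prove a stability theorem: outside an event of probability $q^Ne^{-\Omega(n^2)}$, a solution of $\Delta(M)=C$ has either $B$ sparse or $A$ constant outside a sparse set. The union bound over such choices does succeed. Stability rests on the inequality of Section~\ref{sec:entropy} and is proved in Section~\ref{sec:stability}.

This gives Theorem~\ref{thm:defect}. Normal matrices of bounded defect can be counted directly, which yields the expansions in Section~\ref{sec:main-proofs}.

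\section{Decomposition and comparison with lazy matrices}\label{sec:comparison}

Let $\Gamma$ be the support of $\xi$. Put $\pi(a)=\probb(\xi=a)$ for $a\in\R$, and $\sigma=\min\Gamma+\max\Gamma$. Let $\zeta$ be a random variable with law $\pi(a)^2/q$. Constants may depend on $\xi$, logarithms are natural, and $n$ is assumed to be large. For a matrix $M=(m_{ij})$ we write $A=(M+M^T)/2$ and $B=(M-M^T)/2$. Then
\begin{equation}\label{eq:commutator}
 \Delta(M)=2(BA-AB).
\end{equation}
Fixing $A$ or $B$ confines each pair $(m_{ij},m_{ji})$ to a line of slope $\pm1$.

\begin{lemma}\label{lem:lines}
If $\Lambda\subset\R^2$ is a line of slope $\pm1$, then $\sum_{(a,b)\in\Lambda}\pi(a)\pi(b)\le q$. If equality holds, then $\pi(a)=\pi(b)$ for all $(a,b)\in\Lambda$, and $\Lambda$ is the line $a=b$ or the line $a+b=\sigma$.
\end{lemma}

\begin{proof}
The difference of the two sides is $\frac12\sum_{(a,b)\in\Lambda}(\pi(a)-\pi(b))^2$. If it vanishes, the translation or reflection with graph $\Lambda$ preserves the finite set $\Gamma$. It is therefore the identity or $a\mapsto\sigma-a$.
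\end{proof}

Fix distinct $a_0,a_1\in\Gamma$. There is a constant $\kappa\in(0,1/2]$ such that, for all lines $\Lambda$ of slope $\pm1$ and all $t\in\R$,
\begin{equation}\label{eq:domination}
 \Bigl|\sum_{(a,b)\in\Lambda}\pi(a)\pi(b)e^{\mathrm ita}\Bigr|\le q\bigl(1-\kappa+\kappa\cos((a_1-a_0)t)\bigr).
\end{equation}
Indeed, only finitely many such lines meet $\Gamma^2$, so those of mass less than $q$ have mass at most $q(1-2\kappa)$ if $\kappa$ is small. On a line of mass $q$ the sum is $q\E e^{\mathrm it\zeta}$, and
\[
 |\E e^{\mathrm it\zeta}|^2\le1-2\probb(\zeta=a_0)\probb(\zeta=a_1)\bigl(1-\cos((a_1-a_0)t)\bigr).
\]
Now use $\sqrt{1-2x}\le1-x$.

Let $z$ take the values $\pm1$ with probability $\kappa/2$ each, and the value $0$ otherwise. For a symmetric or skew-symmetric matrix $X$, define
\[
 \Psi(X)=\probb(ZX=XZ).
\]
Here $Z$ has zero diagonal and independent copies of $z$ above the diagonal. It is symmetric if $X$ is skew-symmetric, and skew-symmetric if $X$ is symmetric. The value $\Psi(X)$ does not change when the indices are relabelled.

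For a trigonometric polynomial $f(t)=\sum_uc_ue^{\mathrm it\cdot u}$ on $\R^k$, let $\Mean f=c_0$. This is the limit of the averages of $f$ over large cubes. In particular, $|f|\le g$ implies $|\Mean f|\le\Mean g$.

\begin{lemma}\label{lem:comparison}
Let $A,B$ be the two parts of $M_n$, and let $C$ be any real matrix. If $X$ is skew-symmetric, then
\[
 \probb(\Delta(M_n)=C,\ B=X)\le q^N\Psi(X).
\]
If $X$ is symmetric and $\lambda\in\R$, then
\[
 \probb(\Delta(M_n)=C,\ A=X+\lambda I)\le q^N\Psi(X).
\]
\end{lemma}

\begin{proof}
Condition on the diagonal of $M_n$. In both cases, the condition involving $X$ places $(m_{ij},m_{ji})$ on a line $\Lambda_{ij}$ of slope $\pm1$. The $(i,j)$ entry of the other part of $M_n$ is then $m_{ij}-X_{ij}$.

Let $y=(m_{ij})_{i<j}$, and let $Z(y)$ be the matrix with zero diagonal, with these entries above the diagonal, and with the symmetry type of $Z$. By \eqref{eq:commutator}, the equation $\Delta(M_n)=C$ takes the form $Ty=y_0$, where $Ty=Z(y)X-XZ(y)$ and $y_0$ is fixed. Its indicator is $\Mean e^{\mathrm it\cdot(Ty-y_0)}$. Sum this over the pairs on the lines $\Lambda_{ij}$, with their probabilities as weights. The sum factors, and \eqref{eq:domination} bounds it by
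\[
 q^N\,\Mean\prod_{i<j}\Bigl(1-\kappa+\kappa\cos\bigl((a_1-a_0)(T^*t)_{ij}\bigr)\Bigr)=q^N\probb\bigl((a_1-a_0)(ZX-XZ)=0\bigr).\qedhere
\]
\end{proof}

We shall use Odlyzko's observation \cite{Odlyzko}: a vector with independent coordinates, all of whose atoms have mass at most $p$, lies in a given affine subspace of codimension $k$ with probability at most $p^k$. This holds because some $k$ coordinates are determined by the others.

\begin{lemma}\label{lem:high-rank}
Let $\delta>0$. Suppose that $X$ is skew-symmetric with $\rank X\ge\delta n$, or that $X$ is symmetric with $\rank(X-\lambda I)\ge\delta n$ for every $\lambda\in\R$. Then
\[
 \Psi(X)\le(1-\kappa)^{\delta n^2/4-n}.
\]
\end{lemma}

\begin{proof}
A matrix commuting with $X$ preserves its eigenspaces. If $X$ is symmetric with eigenvalue multiplicities $n_i$, the skew-symmetric matrices commuting with it form a space of dimension $\sum_i\binom{n_i}2\le(1-\delta)n^2/2$.

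Let $X$ be skew-symmetric of rank $r$. A real symmetric matrix commuting with $X$ is determined by a real symmetric operator on $\ker X$ and by Hermitian operators on the eigenspaces whose eigenvalues lie in the upper half-plane. Those eigenspaces have total complex dimension $r/2$. The space of such matrices thus has dimension at most
\[
 \binom{n-r+1}2+\frac{r^2}4\le\frac{n^2}2-\frac{nr}4+\frac n2 .
\]
In both cases the $N$ independent entries of $Z$ must lie in a subspace of codimension at least $\delta n^2/4-n$.
\end{proof}

\section{Perturbations of low rank}\label{sec:low-rank}

Let $\mathcal X_r$ be the set of matrices of rank $r$ that equal $B$ or $A-\lambda I$ for some $M\in\Gamma^{n\times n}$ and $\lambda\in\R$. This section proves the following estimate.

\begin{proposition}\label{prop:low-rank}
There are constants $\delta,K_0>0$ such that, for large $n$ and $1\le L\le n$,
\[
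 \sum_{1\le r\le\delta n}\ \sum_{\substack{X\in\mathcal X_r\\ s(X)\ge L}}\Psi(X)\le\left(\frac{K_0}{\sqrt L}\right)^n.
\]
\end{proposition}

\subsection{The commutation probability}
Let $X$ be symmetric or skew-symmetric, with rows $v_1,\dots,v_n$. With $z_1,z_2,\dots$ independent copies of $z$, put
\[
 \rho(T)=\probb\Bigl(\sum_{j\in T}z_jv_j=0\Bigr)\quad(T\subseteq[n]),\qquad u_m=\probb(z_1+\dots+z_m=0).
\]
Then $u_1=1-\kappa$, and $u_m\le K_1/\sqrt m$ for a constant $K_1\ge1$. Call $T$ \emph{$(m,d)$-spread} if it contains $m$ disjoint sets, each indexing $d$ linearly independent rows. Call $X$ $(m,d)$-spread if $[n]$ is. The next lemma is a form of the inequality in \cite{FJZ} for lazy variables.

\begin{lemma}\label{lem:halasz}
Every atom of $\sum_{j\in T}z_jv_j$ has mass at most $\rho(T)$, and $\rho(T)$ does not increase when $T$ is enlarged. If $T$ is $(m,d)$-spread, then $\rho(T)\le u_m^d$.
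\end{lemma}

\begin{proof}
The sum has characteristic function $f_T(t)=\prod_{j\in T}(1-\kappa+\kappa\cos(t\cdot v_j))$, and every factor lies in $[0,1]$. Its mass at $y$ is $\Mean(e^{-\mathrm it\cdot y}f_T)$. This gives the first two claims. If $T_1,\dots,T_m$ are the disjoint sets in the definition, then
\[
 f_T\le\prod_kf_{T_k}\le\frac1m\sum_kf_{T_k}^m .
\]
The function $f_{T_k}^m$ is the characteristic function of a combination of $d$ independent vectors whose coefficients are independent copies of $z_1+\dots+z_m$. Hence $\Mean f_{T_k}^m=u_m^d$.
\end{proof}

\begin{lemma}\label{lem:exposure}
If $X$ has rank $r$ with $1\le r\le n/8$, then
\[
 \Psi(X)\le\rho([n])^{n/8}\qquad\text{and}\qquad\Psi(X)\le n^r\left(\frac{2K_1}{\sqrt{s(X)}}\right)^n .
\]
\end{lemma}

\begin{proof}
Exactly $n-r$ indices $j$ have the property that $v_j$ lies in the span of $v_{j+1},\dots,v_n$. For each such $j$ there is a vector $w$ with $w^TX=0$, $w_j=1$, and $w_i=0$ for $i<j$. If $ZX=XZ$, then
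\[
 0=w^TZX=\sum_{a\ge j}\sum_bw_aZ_{ab}v_b .
\]
This expresses $\sum_{b<j}Z_{jb}v_b$ in terms of the entries $Z_{ab}$ with $\max(a,b)>j$. Expose the entries of $Z$ in decreasing order of $\max(a,b)$. By Lemma~\ref{lem:halasz}, the equation for $j$ has conditional probability at most $\rho([j-1])$. By monotonicity,
\begin{equation}\label{eq:product}
 \Psi(X)\le\prod_{j=1}^{n-r-1}\rho([j]).
\end{equation}
We are free to relabel the indices before using \eqref{eq:product}.

Split $[n]$ into sets $T,T'$ of size at most $\lceil n/2\rceil$. Since $\rho(T)\rho(T')\le\rho([n])$, we may assume that $\rho(T)\le\rho([n])^{1/2}$. List $T$ first. At least $n-r-\lceil n/2\rceil\ge n/4$ factors in \eqref{eq:product} are then at most $\rho(T)$, which proves the first bound.

For the second, list the $s=s(X)$ nonzero rows first. Lemma~\ref{lem:halasz} with $d=1$ gives $\rho([j])\le K_1/\sqrt{\min(j,s)}$. Thus
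\[
 \Psi(X)\le K_1^n\,s^{-(n-r-1)/2}\,(s^s/s!)^{1/2}.
\]
Finally, $s^s/s!\le e^n$ and $s^{(r+1)/2}\le n^r$.
\end{proof}

\subsection{Counting matrices that are not spread}

\begin{lemma}\label{lem:count}
There is a constant $K_2\ge1$ such that, for $1\le r<n$, we have $|\mathcal X_r|\le e^{K_2rn}$, and for all $m,d\ge1$ the number of $X\in\mathcal X_r$ that are not $(m,d)$-spread is at most
\[
 \exp\bigl(K_2dn+K_2(r+md)(r+\log n)\bigr).
\]
\end{lemma}

\begin{proof}
If $A-\lambda I$ has rank $r$, then $\lambda$ is an eigenvalue of the leading $(r+1)\times(r+1)$ submatrix of $A$. There are therefore $e^{O(r^2)}$ possible values of $\lambda$. Once $\lambda$ and the symmetry type are fixed, the entries of $X$ lie in a fixed set of bounded size.

A matrix of rank $k$ is determined by $k$ independent rows and $k$ independent columns, together with their positions. Indeed, it equals the product of those columns, the inverse of the $k\times k$ intersection, and those rows. By symmetry, $X$ is determined by an $n\times r$ matrix $Y$ of independent columns and by their positions. This proves the first bound.

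The rows of $Y$ satisfy the same linear relations as the rows of $X$. Suppose that $X$ is not $(m,d)$-spread, and remove a maximal disjoint family of sets of $d$ independent rows. Fewer than $md$ rows are removed. There are $e^{O(md(r+\log n))}$ choices for their positions and their entries in $Y$. The rest of $Y$ has rank less than $d$, so there are $e^{O(dn)}$ choices for it. Multiplying by the $e^{O(r^2+r\log n)}$ choices made earlier proves the second bound.
\end{proof}

\subsection{Summing over ranks}

\begin{proof}[Proof of Proposition~\ref{prop:low-rank}]
Define $c_0\in(0,1)$ by $e^{-8c_0}=1-\kappa$. For $X\in\mathcal X_r$ with $1\le r\le n/8$, Lemmas~\ref{lem:halasz} and~\ref{lem:exposure} give $\Psi(X)\le e^{-c_0rn}$, because $X$ is $(1,r)$-spread. Together with Lemma~\ref{lem:count}, they also show that the $(m,d)$-spread members of $\mathcal X_r$ contribute at most
\begin{equation}\label{eq:spread}
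 e^{K_2rn}u_m^{dn/8}
\end{equation}
to the sum.

Suppose first that $r\ge4c_0^{-1}\log n$. Put $\eta=c_0/(8K_2)$ and $d=\lceil\eta r\rceil\le2\eta r$. Choose a constant $m$ with $u_m^{\eta/8}\le e^{-K_2-c_0}$. Then \eqref{eq:spread} is at most $e^{-c_0rn}$. Now choose $\delta\le1/8$ so small that
\[
 K_2(1+m)(\delta n+\log n)\le c_0n/4
\]
for large $n$. For $r\le\delta n$, Lemma~\ref{lem:count} leaves at most $e^{c_0rn/2}$ matrices that are not $(m,d)$-spread. The total contribution of $\mathcal X_r$ is therefore at most $2e^{-c_0rn/2}\le2n^{-2n}$.

Suppose next that $r<4c_0^{-1}\log n$. Take $m=\lceil\sqrt n\,\rceil$, so that $u_m\le K_1n^{-1/4}$. If $d$ is a sufficiently large constant, then \eqref{eq:spread} is at most $n^{-2n}$. By Lemma~\ref{lem:count}, only $e^{O(n)}$ matrices are not $(m,d)$-spread. Each of these with $s(X)\ge L$ has $\Psi(X)\le e^{O(n)}L^{-n/2}$, by the second bound of Lemma~\ref{lem:exposure}. Summing over $r$ completes the proof.
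\end{proof}

\section{An entropy inequality for orthogonal vectors}\label{sec:entropy}

All random variables in this section and the next take finitely many values. We write $\Ent$ for Shannon entropy, $\MI$ for mutual information, $D$ for relative entropy and $\tv$ for total variation distance. We use Pinsker's inequality in the form $\tv\le\sqrt{D/2}$.

Let $V$ be a real vector space with a bilinear form $\langle\cdot,\cdot\rangle$. For probability measures $\alpha,\beta$ on $V$, define
\[
 \varphi(\alpha,\beta)=\probb\bigl(\langle a-a',b-b'\rangle\ne0\bigr),
\]
where $a,a'\sim\alpha$ and $b,b'\sim\beta$ are independent.

\begin{proposition}\label{prop:entropy}
Let $m\ge2$, let $X,Y$ be random elements of $V^m$, and let $G$ be a random variable that determines $\sum_l\langle X_l,Y_l\rangle$. Put
\[
 \alpha_l=\law(X_l\mid G,X_{<l}),\qquad\beta_l=\law(Y_l\mid G,Y_{>l}).
\]
Then, with an absolute implied constant,
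\[
 \frac1m\sum_{l=1}^m\E\varphi(\alpha_l,\beta_l)=O\left(\frac{1+\MI(X;Y\mid G)}{\log m}\right).
\]
\end{proposition}

\begin{proof}
By conditioning on $G$ and averaging, we may assume that $G$ is constant. Put $\iota=\MI(X;Y)$.

For $0\le l\le m$, let $\nu_l$ be the law of $\sum_{i\le l}\langle X_i,\widetilde Y_i\rangle$, where $X_{\le l}$ and $Y_{>l}$ are frozen and $\widetilde Y$ is sampled from $\law(Y_{\le l}\mid Y_{>l})$. Thus $\nu_l$ is a probability measure on $\R$ that depends on $(X_{\le l},Y_{>l})$. We regard it as an element of $\ell^2(\R)$, and write $\tau_t$ for translation by $t$. We shall show that $\nu_l$ usually has a large atom, and that it is nearly invariant under the translations appearing in the definition of $\varphi$.

\emph{Step 1: large atoms.} Given $(X,Y_{>l})$, the value of $\sum_{i\le l}\langle X_i,Y_i\rangle$ is determined. Hence $Y_{\le l}$ is confined to a set whose mass under $\law(Y_{\le l}\mid Y_{>l})$ is at most $\|\nu_l\|_\infty$. If a measure $\mu'$ is carried by a set $S$, then $D(\mu'\|\mu)\ge-\log\mu(S)$. Therefore
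\[
 \E\bigl[-\log\|\nu_l\|_\infty\bigr]\le\MI(Y_{\le l};X\mid Y_{>l})\le\iota .
\]
By Markov's inequality, for $0<\eta<1$,
\begin{equation}\label{eq:atom}
 \probb(\|\nu_l\|_\infty<\eta)\le\frac{\iota}{\log(1/\eta)}.
\end{equation}

\emph{Step 2: resampling one coordinate.} For $1\le l\le m$, let $T_l=(X_{<l},Y_{>l})$ and
\[
 \eps_l=\E\,\tv\bigl(\law(X_l,Y_l\mid T_l),\ \alpha_l\otimes\beta_l\bigr).
\]
The expected relative entropy of the first of these measures with respect to the second is
\[
 \MI(X_l;Y_{>l}\mid X_{<l})+\MI(Y_l;X_{\le l}\mid Y_{>l})\le\MI(X_l;Y\mid X_{<l})+\MI(Y_l;X\mid Y_{>l}).
\]
The right side sums to $2\iota$. Pinsker's inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:resample}
 \sum_l\eps_l\le\sqrt{m\iota}.
\end{equation}
Given $T_l$, sample $a,a'\sim\alpha_l$ and $b,b'\sim\beta_l$ independently. Replacing $(X_l,Y_l)$ by $(a,b)$ changes the expectation of a $[0,1]$-valued function of $(T_l,X_l,Y_l)$ by at most $\eps_l$.

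\emph{Step 3: near-invariance.} For $y$ in the support of $\beta_l$, let $\nu_{l-1}^y$ be the value of $\nu_{l-1}$ when $Y_l$ is replaced by $y$. It depends only on $T_l$ and $y$, and
\[
 \nu_l=\sum_y\beta_l(y)\,\tau_{\langle X_l,y\rangle}\nu_{l-1}^y .
\]
Define
\[
 F_l(x)=\frac12\sum_{y,y'}\beta_l(y)\beta_l(y')\bigl\|\tau_{\langle x,y\rangle}\nu_{l-1}^y-\tau_{\langle x,y'\rangle}\nu_{l-1}^{y'}\bigr\|_2^2\in[0,1].
\]
The variance identity in $\ell^2(\R)$ reads $F_l(X_l)=\sum_y\beta_l(y)\|\nu_{l-1}^y\|_2^2-\|\nu_l\|_2^2$. Applying Step 2 twice, we get
\[
 \E F_l(a)\le\E\|\nu_{l-1}\|_2^2-\E\|\nu_l\|_2^2+2\eps_l .
\]
This telescopes to
\begin{equation}\label{eq:telescope}
 \sum_l\E F_l(a)\le1+2\sqrt{m\iota}.
\end{equation}
Each of $\tau_{\langle a,b-b'\rangle}\nu_{l-1}^b$ and $\tau_{\langle a',b-b'\rangle}\nu_{l-1}^b$ has expected squared distance $2\E F_l(a)$ from $\nu_{l-1}^{b'}$. With $t=\langle a-a',b-b'\rangle$, the triangle inequality gives
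\begin{equation}\label{eq:invariance}
 \E\|\tau_t\nu_{l-1}^b-\nu_{l-1}^b\|_2^2\le8\E F_l(a).
\end{equation}

\emph{Step 4: conclusion.} Let $\nu$ be a probability measure on $\R$ with $\nu(x)\ge\eta$, and let $t\ne0$. The points $x+jt$ are distinct, so $\nu(x+jt)\le\eta/2$ for some integer $1\le j\le2/\eta$. Cauchy--Schwarz along this progression gives $\|\tau_t\nu-\nu\|_2^2\ge\eta^3/8$. Hence \eqref{eq:invariance} and Step 2 imply
\[
 \E\varphi(\alpha_l,\beta_l)\le64\eta^{-3}\E F_l(a)+\probb(\|\nu_{l-1}\|_\infty<\eta)+\eps_l .
\]
Take $\eta=m^{-1/12}$ and average over $l$. By \eqref{eq:atom}, \eqref{eq:resample} and \eqref{eq:telescope}, the average is at most
\[
 64m^{-3/4}(1+2\sqrt{m\iota})+\frac{12\iota}{\log m}+\sqrt{\frac\iota m}=O\left(\frac{1+\iota}{\log m}\right).\qedhere
\]
\end{proof}

\section{Stability}\label{sec:stability}

Call $M\in\Gamma^{n\times n}$ \emph{$\eps$-far} if more than $\eps n^2$ pairs $i<j$ have $m_{ij}\ne m_{ji}$, and more than $\eps n^2$ pairs $i<j$ have $m_{ij}+m_{ji}\ne\sigma$.

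\begin{proposition}\label{prop:stability}
For every $\eps>0$ there is $c>0$ such that, for all large $n$ and all $C$,
\[
 \probb(\Delta(M_n)=C,\ M_n\text{ is $\eps$-far})\le q^Ne^{-cn^2}.
\]
\end{proposition}

Suppose that this fails for some $\eps$. Along a sequence of values of $n$ and matrices $C$, the probability is then at least $q^Ne^{-o(n^2)}$. We work along this sequence for the rest of the section and derive a contradiction.

\subsection{Conditioning on a few rows and columns}
Let $\mathcal E$ be the event that $M_n$ is $\eps$-far and that $\Delta(M_n)=PCP^T$ for some permutation matrix $P$. Let $M$ have the law of $M_n$ conditioned on $\mathcal E$. This law is invariant under relabelling of the indices. Put
\[
 \ell(a)=\log\frac q{\pi(a)^2}\ge0\quad(a\in\Gamma),\qquad h=\E\ell(m_{12})=O(1).
\]
Then
\[
 \Ent(M)=\log\probb(\mathcal E)-\sum_{i,j}\E\log\pi(m_{ij})\ge\log\probb(\mathcal E)+N(h-\log q)\ge Nh-o(n^2).
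\]
Define
\[
 e_{ij}=(m_{ij},m_{ji}),\qquad x_i=(e_{i1},\dots,e_{in}),\qquad G_k=(\Delta(M),x_1,\dots,x_k).
\]
Since $\Ent(G_k)\le\log n!+O(kn)$, we have
\begin{equation}\label{eq:entropy-lower}
 \Ent(M\mid G_k)\ge\tfrac12n^2h-o(n^2)\qquad\text{whenever }k=o(n).
\end{equation}

Entropies conditional on $G_k$ are unchanged by permutations of the indices greater than $k$. In particular, for all distinct $i,j>k$,
\[
 \MI(x_i;x_j\mid G_k)=\Ent(x_n\mid G_k)-\Ent(x_n\mid G_{k+1}).
\]
The sum of these quantities over $0\le k\le n-2$ is at most $2n\log|\Gamma|$. Call $k$ \emph{good} if its term is at most $2\sqrt{\log n}\,\log|\Gamma|$. Any $\lceil n/\sqrt{\log n}\,\rceil$ consecutive integers in $[0,n-2]$ include a good one. This is the pinning argument of \cite{Montanari,RT}. For good $k$, the mutual information is $o(\log n)$, so the bound in Proposition~\ref{prop:entropy} will be $o(1)$.

We write $\avg$ for the average over the indicated indices. For random variables $f_{il},g_{il}\in[0,1]$,
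\begin{equation}\label{eq:diagonal}
 \avg_{i,l}\E f_{il}g_{il}\le\Bigl(\avg_{i,j,l}\E f_{il}g_{jl}\Bigr)^{1/2}.
\end{equation}
Indeed, $\avg_if_{il}g_{il}$ is at most each of $\avg_if_{il}$ and $\avg_jg_{jl}$, hence at most their geometric mean. Jensen's inequality then gives \eqref{eq:diagonal}.

\begin{lemma}\label{lem:row-entropy}
If $k=o(n)$ is good, then $\Ent(x_i\mid G_k)\le nh+o(n)$ for $i>k$.
\end{lemma}

\begin{proof}
Let $y_i=(m_{i1},\dots,m_{in},m_{1i},\dots,m_{ni})\in\Gamma^{2n}$, which carries the same information as $x_i$. For a measure $\alpha$ on $\R$, put $\gamma(\alpha)=1-\sum_a\alpha(a)^2$. Set
\[
 f_{il}=\gamma\bigl(\law(y_{il}\mid G_k,y_{i,<l})\bigr),\qquad g_{il}=\gamma\bigl(\law(y_{il}\mid G_k,y_{i,>l})\bigr).
\]
For distinct $i,j>k$, apply Proposition~\ref{prop:entropy} with $V=\R$ and ordinary multiplication. Take $X=y_i$, and let $Y$ be $y_j$ with its last $n$ coordinates negated. Their inner product is $\Delta(M)_{ij}$, which $G_k$ determines. Here $\varphi(\alpha,\beta)=\gamma(\alpha)\gamma(\beta)$, so $\avg_l\E f_{il}g_{jl}=o(1)$. This holds uniformly for all but $o(n^2)$ pairs $(i,j)$. By \eqref{eq:diagonal},
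\begin{equation}\label{eq:fg}
 \avg_{i,l}\E f_{il}g_{il}=o(1).
\end{equation}

Fix $\eta>0$, and let $\omega(\eta)$ be the largest entropy of a measure $\alpha$ on $\Gamma$ with $\gamma(\alpha)\le\eta$. Then $\omega(\eta)\to0$ as $\eta\to0$. Since $\sum_ae^{-\ell(a)}=1$, every measure $\alpha$ on $\Gamma$ satisfies $\Ent(\alpha)\le\sum_a\alpha(a)\ell(a)$. The event $f_{il}>\eta$ is determined by $(G_k,y_{i,<l})$, so
\[
 \Ent(y_{il}\mid G_k,y_{i,<l})\le\E\bigl[\ell(y_{il})\one_{f_{il}>\eta}\bigr]+\omega(\eta).
\]
The same holds in the reverse order, with $g_{il}$ in place of $f_{il}$. Add these inequalities and use
\[
 \one_{f_{il}>\eta}+\one_{g_{il}>\eta}\le1+\eta^{-2}f_{il}g_{il}.
\]
Summing over $l$ and averaging over $i$, we obtain from \eqref{eq:fg} that
\[
 2\avg_i\Ent(x_i\mid G_k)\le2nh+4n\omega(\eta)+o(n).
\]
The entropies with $i>k$ are all equal, and $\eta$ is arbitrary.
\end{proof}

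\subsection{Approximate independence}
The bounds \eqref{eq:entropy-lower} and Lemma~\ref{lem:row-entropy} can both hold only if the coordinates of $x_i$ are nearly independent after a little more conditioning.

\begin{lemma}\label{lem:independence}
There is a good $k=o(n)$ such that, for distinct $i,j>k$,
\[
 \Ent(e_{ij}\mid G_k)=h+o(1),\qquad\Ent(x_i\mid G_k)=nh+o(n).
\]
\end{lemma}

\begin{proof}
Choose a good $k_0=o(n)$, and put $u=n-k_0-2$. For $0\le t\le u$, let
\[
 g(t)=\Ent\bigl(e_{ij}\mid G_{k_0},e_{il_1},\dots,e_{il_t}\bigr),
\]
where $i,j,l_1,\dots,l_t$ are any distinct indices greater than $k_0$. The function $g$ is bounded, nonnegative and nonincreasing. The chain rule and Lemma~\ref{lem:row-entropy} give
\begin{equation}\label{eq:g-sum}
 \sum_{t=0}^ug(t)\le nh+o(n).
\end{equation}
Now expose the pairs $e_{ij}$ with $k_0<i<j$ in lexicographic order. When $e_{ij}$ is reached, we know $e_{il}$ for all $l\ne i$ with $k_0<l<j$. Its conditional entropy is therefore at most $g(j-k_0-2)$. The diagonal has entropy $O(n)$, so \eqref{eq:entropy-lower} gives
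\[
 \sum_{t=0}^u(t+1)g(t)\ge\tfrac12n^2h-o(n^2).
\]
Subtracting this from $u/2$ times \eqref{eq:g-sum}, we find that
\[
 \sum_{0\le t<u/2}\Bigl(\frac u2-t\Bigr)\bigl(g(t)-g(u-t)\bigr)=\sum_{t=0}^u\Bigl(\frac u2-t\Bigr)g(t)\le o(n^2).
\]
Every term on the left is nonnegative. Fix $\eta\in(0,1/4)$ and put $t_1=\lfloor\eta n\rfloor$. Each term with $t\le t_1$ is at least $(u/2-t_1)(g(t_1)-g(u-t_1))$. Hence
\[
 g(t_1)\le g(u-t_1)+o(1)\le\frac h{1-\eta}+o(1),
\]
where the last step uses \eqref{eq:g-sum} and monotonicity. Letting $\eta$ tend to zero slowly gives $t_0=o(n)$ with $g(t_0)\le h+o(1)$.

Choose a good $k=o(n)$ with $k\ge k_0+t_0$. As $G_k$ determines $G_{k_0}$ and all $e_{il}$ with $l\le k$, we have
\[
 \Ent(e_{ij}\mid G_k)\le g(t_0)\le h+o(1)
\]
for distinct $i,j>k$. Each off-diagonal entry of $M$ occurs in two of the vectors $x_i$. Shearer's inequality \cite{CGFS} therefore gives $2\Ent(M\mid G_k)\le\sum_i\Ent(x_i\mid G_k)+O(n)$. By \eqref{eq:entropy-lower}, for distinct $i,j>k$,
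\[
 nh-o(n)\le\Ent(x_i\mid G_k)\le n\Ent(e_{ij}\mid G_k)+O(1)\le nh+o(n).\qedhere
\]
\end{proof}

\subsection{The laws of the individual pairs}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Take $k$ from Lemma~\ref{lem:independence}, and put $G=G_k$ and $\mu_{il}=\law(e_{il}\mid G)$. Give $V=\R^2$ the form
\[
 \langle(a,b),(a',b')\rangle=aa'-bb',
\]
so that $\sum_l\langle e_{il},e_{jl}\rangle=\Delta(M)_{ij}$. For $i>k$, Lemma~\ref{lem:independence} gives
\[
 \sum_l\E D\bigl(\law(e_{il}\mid G,x_{i,<l})\,\big\|\,\mu_{il}\bigr)=\sum_l\Ent(e_{il}\mid G)-\Ent(x_i\mid G)=o(n),
\]
and likewise with $x_{i,>l}$ in place of $x_{i,<l}$. Apply Proposition~\ref{prop:entropy} to $x_i$ and $x_j$, for distinct $i,j>k$. The function $\varphi$ is Lipschitz in total variation, so Pinsker's inequality lets us replace $\alpha_l,\beta_l$ by $\mu_{il},\mu_{jl}$. We obtain
\begin{equation}\label{eq:pair-laws}
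 \avg_{i,j,l}\E\varphi(\mu_{il},\mu_{jl})=o(1).
\end{equation}
For measures on $\Gamma^2$, $\varphi(\alpha,\beta)$ is a sum of boundedly many products $\alpha(v)\alpha(v')\beta(w)\beta(w')$. Applying \eqref{eq:diagonal} to each product gives
\begin{equation}\label{eq:self}
 \avg_{i,l}\E\varphi(\mu_{il},\mu_{il})=o(1).
\end{equation}
For a probability measure $\alpha$ on $\Gamma^2$, put
\[
 \Phi(\alpha)=\Ent(\alpha)+\sum_{a,b}\alpha(a,b)\log\frac{\pi(a)\pi(b)}q .
\]
For $i\ne l$ we have $\E\Phi(\mu_{il})=\Ent(e_{il}\mid G)-h$. Lemma~\ref{lem:independence} thus gives
\begin{equation}\label{eq:Phi}
 \avg_{i,l}\E\Phi(\mu_{il})=o(1).
\end{equation}

Suppose that $\varphi(\alpha,\alpha)=0$. The differences of points in the support of $\alpha$ then span a subspace on which the form vanishes identically. Hence $\alpha$ is carried by a line $\Lambda$ of slope $\pm1$. By Jensen's inequality and Lemma~\ref{lem:lines},
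\[
 \Phi(\alpha)\le\log\sum_{(a,b)\in\Lambda}\frac{\pi(a)\pi(b)}q\le0 .
\]
Equality throughout forces $\alpha$ to be
\[
 \alpha_+=\law(\zeta,\zeta)\qquad\text{or}\qquad\alpha_-=\law(\zeta,\sigma-\zeta),
\]
and the second case occurs only if $\xi$ and $\sigma-\xi$ have the same law. Let $\mathcal Z$ be the set of these one or two measures. Its members are invariant under exchange of the two coordinates.

With $(i,l)$ uniformly random, $\mu_{il}$ is a random point of a compact simplex, on which $\varphi$ and $\Phi$ are continuous. By \eqref{eq:self} and \eqref{eq:Phi}, every weak limit of its distribution is carried by $\mathcal Z$. Let $\chi_{il}\in\{+,-\}$ index the member of $\mathcal Z$ nearest to $\mu_{il}$, with ties resolved in favour of $+$. Then $\chi_{il}=\chi_{li}$ is determined by $G$, and
\begin{equation}\label{eq:nearest}
 \avg_{i,l}\E\,\tv(\mu_{il},\alpha_{\chi_{il}})=o(1).
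\end{equation}

Since $\langle(a,a),(b,-b)\rangle=2ab$, we have $\varphi(\alpha_+,\alpha_-)=\varphi(\alpha_-,\alpha_+)>0$. So \eqref{eq:pair-laws} and \eqref{eq:nearest} imply $\avg_{i,j,l}\probb(\chi_{il}\ne\chi_{jl})=o(1)$. Comparing $\chi_{ij}$ with $\chi_{i'j}$ and then with $\chi_{i'j'}$ gives
\[
 \avg_{i,j,i',j'}\probb(\chi_{ij}\ne\chi_{i'j'})=o(1).
\]
Thus, with probability $1-o(1)$, all but $o(n^2)$ of the signs $\chi_{ij}$ agree. By \eqref{eq:nearest}, the expected number of pairs for which $e_{ij}$ lies outside the support of $\alpha_{\chi_{ij}}$ is $o(n^2)$. It follows that $M$ is $\eps$-far with probability $o(1)$. But $M$ is always $\eps$-far, by the definition of $\mathcal E$. This is the required contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proofs}

\subsection{The defect bound}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
By enlarging $K$, we may assume that $n$ is large. Take $\delta$ from Proposition~\ref{prop:low-rank}, and let $\eps>0$ be a small constant. Divide the matrices with $\Delta(M)=C$ and $\dft(M)\ge L$ into three classes.

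In the first class, $B$ or some $A-\lambda I$ has rank at most $\delta n$. Call this matrix $X$. It has $s(X)\ge L$, so it is nonzero. A given $X$ arises from at most $|\Gamma|$ values of $\lambda$, because $X_{11}+\lambda\in\Gamma$. By Lemma~\ref{lem:comparison} and Proposition~\ref{prop:low-rank}, this class has probability at most $|\Gamma|\,q^N(K_0/\sqrt L)^n$.

The second class consists of the remaining matrices that are not $\eps$-far. For each of them, either $B$ has at most $\eps n^2$ nonzero entries above the diagonal, or $A$ has at most $\eps n^2$ entries above the diagonal that differ from $\sigma/2$. There are $\exp(O(\eps\log(1/\eps)n^2+n))$ such choices of $B$ or $A$. By Lemmas~\ref{lem:comparison} and~\ref{lem:high-rank}, each choice contributes at most $q^N(1-\kappa)^{\delta n^2/4-n}$ to this class. If $\eps$ is small enough, the total is $q^Ne^{-\Omega(n^2)}$.

The matrices in the third class are $\eps$-far, and Proposition~\ref{prop:stability} bounds their probability by $q^Ne^{-\Omega(n^2)}$. Since $e^{-\Omega(n^2)}\le L^{-n/2}$ for large $n$, the theorem follows.
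\end{proof}

\subsection{Cores}
Suppose that the nonzero rows of $B$ are the first $s$ rows. Then
\[
 M=\begin{pmatrix}W&Y\\Y^T&M'\end{pmatrix},\qquad M'\text{ symmetric},\qquad X:=\frac{W-W^T}2 .
\]
Similarly, if the nonzero rows of $A-\lambda I$ are the first $s<n$ rows, then $\lambda\in\Gamma$ and
\[
 M=\begin{pmatrix}W&Y\\-Y^T&M'\end{pmatrix},\qquad M'-\lambda I\text{ skew-symmetric},\qquad X:=\frac{W+W^T}2-\lambda I .
\]
In both cases, \eqref{eq:commutator} shows that the diagonal blocks of $\Delta(M)$ are $\Delta(W)$ and $0$, and that its upper right block is $\pm2XY$. So $M$ is normal exactly when $W$ is normal and $XY=0$.

A \emph{symmetric core} of order $s\ge0$ is a normal matrix $W\in\Gamma^{s\times s}$ for which the first matrix $X$ has no zero row. A \emph{skew core} is a normal $W\in\Gamma^{s\times s}$, together with a value $\lambda\in\Gamma$, for which the second matrix $X$ has no zero row. We admit skew cores only when $\xi$ and $-\xi$ have the same law. Let $\boldsymbol\zeta$ be a vector of $s$ independent copies of $\zeta$. The \emph{weight} and \emph{rate} of a core are
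\[
 w=q^{-\binom s2}\prod_{i,j\le s}\pi(W_{ij}),\qquad
 \theta=\begin{cases}\probb(X\boldsymbol\zeta=0)&\text{for a symmetric core},\\ \pi(\lambda)\probb(X\boldsymbol\zeta=0)&\text{for a skew core}.\end{cases}
\]
Since $N=\binom s2+s(n-s)+\binom{n-s}2$, the probability that $M_n$ is normal and has a given core, placed in increasing order on some set of $s$ indices, is exactly
\begin{equation}\label{eq:one-core}
 q^N\binom ns\,w\,\theta^{\,n-s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Fix $L$ with $K/\sqrt L\le\eps$. We claim that
\begin{equation}\label{eq:core-sum}
 \probb(\Delta(M_n)=0)=q^N\Biggl(\ \sum_{\text{cores of order }s<L}\binom ns\,w\,\theta^{\,n-s}+O(\eps^n)\Biggr).
\end{equation}
Theorem~\ref{thm:defect} handles the matrices of defect at least $L$. By \eqref{eq:one-core}, it remains to bound the matrices of smaller defect that the sum omits or counts twice.

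A matrix is omitted only if $\xi$ and $-\xi$ have different laws and $m_{ij}=-m_{ji}$ for all distinct $i,j$ in a set of size $n-L$. In that case $\sum_a\pi(a)\pi(-a)<q$ by Lemma~\ref{lem:lines}, so these matrices have probability $q^Ne^{-\Omega(n^2)}$.

For $n>2L$, a matrix has at most one core of each kind of order less than $L$. If it has both, then it has a diagonal principal submatrix of order $n-2L$. Since $\pi(0)^2<q$, this also has probability $q^Ne^{-\Omega(n^2)}$. This proves \eqref{eq:core-sum}.

The empty symmetric core contributes $1$, and every other core has $\theta<1$. Cores with $\theta<\eps$ can be absorbed into the error. Grouping the others by rate gives the theorem.
\end{proof}

\subsection{The first terms for signs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $q=1/2$, $\zeta$ is a uniform sign, and $w=2^{-s(s+1)/2}$. We use \eqref{eq:core-sum} with $\eps=1/8$ and $L>6$, and examine the cores of rate at least $3/16$. The empty symmetric core and the two empty skew cores contribute $1+2\cdot2^{-n}$.

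Consider a nonempty skew core. If $\rank X\ge2$, then $\theta\le1/8$. If $\rank X=1$, then $X=\pm vv^T$, where $v$ has no zero coordinate. The diagonal entries of $X$ lie in $\{0,\pm2\}$, so all entries of $X$ have absolute value $2$. The off-diagonal entries lie in $\{0,\pm1\}$. This forces $s=1$, and then $\theta=0$.

For a nonempty symmetric core, $\rank X$ is even, and $\rank X\ge4$ gives $\theta\le1/16$. Let $\rank X=2$. After relabelling, $\ker X$ is defined by $x_1=f$ and $x_2=g$, where $f,g$ are linear forms in $x_3,\dots,x_s$. Each of these variables occurs in $f$ or $g$, because $X$ has no zero column. For uniformly random signs $x_3,\dots,x_s$,
\[
 \theta=\tfrac14\probb(|f|=|g|=1).
\]
Call a form \emph{trivial} if it equals $\pm x_i$ for some $i$. A theorem of Erd\H os \cite{Erdos} states that a union of two antichains in $\{\pm1\}^k$ has size at most the sum of the two largest binomial coefficients $\binom kj$. After changes of sign, the level sets of a form with $k$ nonzero coefficients are antichains. Thus a nontrivial form $f$ has $\probb(|f|=1)\le3/4$, and this probability is at most $5/8$ if $f$ involves four or more variables. Hence $\theta=1/4$ when both forms are trivial, and $\theta\le3/16$ otherwise.

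\emph{Rate $1/4$.} If $f$ and $g$ involve the same variable, then $s=3$ and $\ker X$ is spanned by a sign vector. Equivalently, all off-diagonal entries of $X$ are nonzero, which gives $8$ choices. The symmetric part of $W$ is then diagonal, and it commutes with $X$ exactly when it equals $\pm I$. There are $16$ such cores.

If $f$ and $g$ involve different variables, then $s=4$ and $X=uv^T-vu^T$, where $u$ and $v$ are sign vectors supported on complementary pairs of indices. There are $3\cdot8=24$ such matrices $X$. The symmetric part of $W$ is a direct sum of two symmetric $2\times2$ sign matrices. It commutes with $X$ exactly when $u$ and $v$ are eigenvectors with a common eigenvalue. Each block has two choices with eigenvalue $0$ and one choice with each of the eigenvalues $\pm2$. There are thus $24(4+1+1)=144$ such cores. The total contribution at rate $1/4$ is
\[
 16\binom n32^{-6}4^{3-n}+144\binom n42^{-10}4^{4-n}=\left(16\binom n3+36\binom n4\right)4^{-n}.
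\]

\emph{Rate $3/16$.} Here each form involves at most three variables. If one is trivial, then $s\le6$. Otherwise the events $|f|=1$ and $|g|=1$ coincide and have probability $3/4$. Suppose that $g=cx_i+g'$, where $c\ne0$ and $x_i$ occurs in neither $f$ nor $g'$. On the common event we have $|g'+c|=|g'-c|=1$, so $|c|=1$ and $g'=0$ there. As $g$ is nontrivial, $g'$ is a nonzero form, and it vanishes with probability at most $1/2$. This contradiction shows that every variable of $g$ occurs in $f$, so $s\le5$.

Order $6$ does occur. With $J_k$ the $k\times k$ all-ones matrix, take
\begin{equation}\label{eq:six}
 W=(J_2\oplus J_4)+uv^T-vu^T,\qquad u=(1,-1,0,0,0,0)^T,\quad v=(0,0,1,1,-1,-1)^T.
\end{equation}
Its rate is $\frac12\cdot\frac38$. All weights are positive, so the cores of rate $3/16$ contribute $\Theta(n^6(3/16)^n)$. The finitely many cores of smaller rate in \eqref{eq:core-sum} contribute $o((3/16)^n)$.
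\end{proof}

\begin{remark}\label{rem:sharp}
For signs, there is an absolute constant $c>0$ such that, for $n\ge4$ and $1\le L<n$,
\[
 \probb\bigl(\Delta(M_n)=0,\ \dft(M_n)\ge L\bigr)\ge2^{-N}(c/\sqrt L)^n .
\]
To see this, let $s=2m+2\le n$ be the least even integer with $s\ge\max(L,4)$. Take
\[
 W=(J_2\oplus S)+uv^T-vu^T,\qquad u=(1,-1,0,\dots,0)^T,\quad v=(0,0,1,\dots,1)^T,
\]
where $S$ is a symmetric $2m\times2m$ sign matrix with zero row sums. This is a symmetric core of rate $\frac12\binom{2m}m4^{-m}=\Omega(m^{-1/2})$, and every matrix with this core has defect $s$. Each $m$-regular graph on $2m$ labelled vertices gives such an $S$, with entries $+1$ on the edges. By the formula of McKay and Wormald \cite{MW}, there are $2^{\binom{2m}2}m^{-m}e^{O(m)}$ of these graphs. Summing \eqref{eq:one-core} over them, and using $m\le L$, gives the claim.
\end{remark}

\section{The $0$-$1$ model and nonzero commutators}\label{sec:further}

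For $0$-$1$ matrices, Young \cite{Young} also obtained the estimate $2^{-N+O(n)}$. The two models already differ in the second term of the expansion.

\begin{corollary}\label{cor:zero-one}
If $U_n$ is uniformly distributed on $\{0,1\}^{n\times n}$, then
\[
 \probb(\Delta(U_n)=0)=2^{-N}\left(1+\left(4\binom n3+9\binom n4\right)4^{-n}+\Theta\bigl(n^6(3/16)^n\bigr)\right).
\]
\end{corollary}

\begin{proof}
There are no skew cores in this model. As observed in \cite{Young}, the diagonal of the equation $\Delta(U)=0$ says that $(U-U^T)\one=0$. Under this condition $U-U^T$ commutes with the all-ones matrix $J$. Hence $U\mapsto2U-J$ is a bijection from the symmetric $0$-$1$ cores to the symmetric sign cores with $X\one=0$. It preserves weights. It also preserves rates, because $Xx=0$ is then equivalent to $X(2x-\one)=0$.

Among the cores of rate $1/4$, the condition $X\one=0$ holds for $2$ of the $8$ matrices $X$ of order $3$, and for $6$ of the $24$ of order $4$. It also holds for \eqref{eq:six}. The result follows from \eqref{eq:core-sum}.
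\end{proof}

The upper bound of Deneanu and Vu applies to every value of $\Delta(M_n)$. Theorem~\ref{thm:defect} shows that $0$ is by far the most likely value, and gives the order of the next largest probability.

\begin{corollary}\label{cor:second-atom}
If $M_n$ is uniformly distributed on $\{\pm1\}^{n\times n}$, then
\[
 \max_{C\ne0}\probb(\Delta(M_n)=C)=\Theta\bigl(n^2\,2^{-N-2n}\bigr).
\]
\end{corollary}

\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. For $4\le a<b\le n$, put $u=\mathbf e_1-\mathbf e_2$ and $v=\mathbf e_a-\mathbf e_b$. Consider the event
\[
 B=uv^T-vu^T,\qquad Au=0,\qquad Av=2\mathbf e_3 .
\]
It fixes $B$ and a bounded number of entries of $A$, and it determines columns $2$ and $b$ of $A$ from columns $1$ and $a$. The other entries on and above the diagonal are free, so its probability is $\Theta(2^{-N-2n})$. These $\binom{n-3}2$ events are disjoint, and on each of them $\Delta(M_n)=4(u\mathbf e_3^T+\mathbf e_3u^T)$. This proves the lower bound.

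For the upper bound, we may assume that $C$ is symmetric. By Theorem~\ref{thm:defect}, it suffices to consider matrices of defect less than a constant $L$. Let $X$ be an $n\times n$ matrix $B$ or $A\mp I$ with $s(X)<L$. It is nonzero, because $C\ne0$. Let $\theta_X$ be the largest mass of an atom of $Xx$, for $x$ a uniform sign vector, multiplied by $1/2$ if $X$ is symmetric. The block decomposition of Section~\ref{sec:main-proofs} shows that a given $X$ contributes $O(2^{-N}\theta_X^n)$. We have $\theta_X\le1/4$ by Odlyzko's observation. There are polynomially many $X$ and boundedly many values of $\theta_X$, so only those with $\theta_X=1/4$ matter.

If such an $X$ is symmetric, it has rank $1$, and $s(X)=1$ as before. If it is skew-symmetric, it has rank $2$, and some translate of its kernel expresses two coordinates as affine functions of the others that are $\pm1$-valued on the whole cube. Each such function is constant or has the form $\pm x_i$. Thus either $s(X)\le3$, or
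\[
 \ker X=\{x:x_a=\pm x_b,\ x_c=\pm x_d\}
\]
for distinct $a,b,c,d$ and fixed signs. In the latter case the kernel determines $X$ up to sign.

It remains to show that only $O(n^2)$ of these $X$ are compatible with $C$. By \eqref{eq:commutator}, the nonzero quadratic form $F(x)=x^TCx$ vanishes on $\ker X$. Fix a monomial of $F$. One of its variables must index a nonzero row of $X$, which leaves $O(n^2)$ choices with $s(X)\le3$. In the other case it leaves $O(n)$ choices for one of the two relations. If $F$ does not vanish on the hyperplane given by that relation, the same argument applied to its restriction leaves $O(n)$ choices for the second relation. Finally, $F$ vanishes on at most two hyperplanes, and each of these allows $O(n^2)$ second relations.
\end{proof}

\end{document}
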